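\documentclass[11pt, a4paper]{article}
\usepackage{amsthm,amsfonts,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\LT}{\textup{LT}}

\begin{document}

\title{Optimal Lieb-Thirring Bounds for Bose Gases with Arbitrary Repulsive Interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For bosons in any dimension with an arbitrary nonnegative pair potential, we find the largest local functional of the density that bounds the energy from below, up to a factor depending only on the dimension. It is given explicitly in terms of two-particle energies. Our inequality also retains the gradient term of Gross-Pitaevskii theory, and its constant becomes sharp in the dilute limit. As applications we characterize the potentials for which the classical Lieb-Thirring inequality holds, and obtain optimal bounds for homogeneous potentials.
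\end{abstract}

\tableofcontents

\section{Introduction}
Much of the theory of cold atomic gases rests on replacing a many-body energy by a local functional of the particle density. Such functionals are usually justified for ground states and in a scaling limit. Here we ask which local functionals bound the energy from below in \emph{every} state, whatever its density and particle number.

Consider $N$ particles in $\R^d$, $d\ge1$, in a normalized state $\psi\in H^1(\R^{dN})$, with energy
\[
	\cE[\psi]:=\langle\psi,(\hat T+\hat W)\psi\rangle
	=\int_{\R^{dN}}\Big(\sum_{j=1}^N|\nabla_j\psi|^2+\sum_{j<k}W(x_j-x_k)|\psi|^2\Big)
\]
and one-body density $\rho$, so that $\int\rho=N$. Our only assumption is that
\[
	W:\R^d\to[0,\infty]\ \text{ is measurable and even.}
\]
We use the convention $\infty\cdot0=0$. Thus $W$ may have hard cores of any shape, and it need not be radial or decay at infinity.

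In three dimensions, a dilute gas with scattering length $a$ has energy density $4\pi a\rho^2$ to leading order \cite{Dyson,LY98}, and its trapped ground states are described by the Gross-Pitaevskii functional \cite{LSY}, whose internal part is
\begin{align}\label{eq:GP}
	\int_{\R^3}\big(|\nabla\sqrt\rho|^2+4\pi a\rho^2\big).
\end{align}
See \cite{LSSY} for an account of these results and \cite{RT} for integrable non-radial potentials. For free fermions, on the other hand, the Lieb-Thirring inequality \cite{LT} bounds the energy of every state from below by a multiple of $\int\rho^{1+2/d}$.

Lundholm, Portmann and Solovej \cite{LPS}, building on \cite{DL,LS}, proved bounds of the latter kind for interacting bosons. Their basic quantity is the scale-normalized Neumann energy of two particles in a cube $Q$,
\[
	e_2(|Q|):=|Q|^{2/d}\inf_{\substack{\Psi\in H^1(Q^2)\\ \norm{\Psi}_2=1}}
	\int_{Q^2}\big(|\nabla_1\Psi|^2+|\nabla_2\Psi|^2+W(x_1-x_2)|\Psi|^2\big).
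\]
Suppose that $e_2(|Q|)\ge e(\gamma(|Q|))$, where $e$ is concave and increasing with $e(0)=0$, and $\gamma(|Q|)$ is a multiple of $|Q|^{(2-\alpha)/d}$ with $\alpha>0$ (and $\alpha\le 2d/(d-2)$ if $d\ge3$). Their main theorem then gives
\begin{align}\label{eq:LPS}
	\cE[\psi]\ge C_{d,\alpha,K}\int_{\R^d}\min\{e(\gamma(2/\rho)),K\}\,\rho^{1+2/d}.
\end{align}
Later work concentrated on scale-invariant problems: fractional kinetic energies with matching homogeneous potentials \cite{LNP}, wave functions vanishing on the diagonal \cite{LLN}, and the strong-coupling limit \cite{KN}.

The bound \eqref{eq:LPS} probes $W$ only at the interparticle distance. For soft or long-range potentials this can give the wrong power of $\rho$. Moreover, the constants in \cite{LPS} are small (about $4.5\cdot10^{-6}$ for hard spheres), and counterexamples given there show that a bound in terms of the scattering length alone fails for general $W$. This leaves open what the correct functional is.

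The answer is obtained by optimizing over the number $n$ of particles in the cube. For $t,K>0$ define, with $n$ running over the reals,
\begin{align}\label{eq:F}
	F_K(t):=t^{1+2/d}\,\sup_{n\ge2}\ n^{-2/d}\min\Big\{\frac n2\,e_2\Big(\frac nt\Big),\,K\Big\},
	\qquad F_K(0):=0 .
\end{align}
\textbf{Our main result} (Theorem~\ref{thm:main}) is that for every $W$, every state and every $0<K\le1$,
\begin{align}\label{eq:main-intro}
	\cE[\psi]\ \ge\ \frac{1}{1+C_dK^{1/(d+11)}}\int_{\R^d}\Big(|\nabla\sqrt\rho|^2+F_K(\rho)\Big),
\end{align}
where $C_d$ depends only on $d$. The term $n=2$ in \eqref{eq:F} already gives a bound of the form \eqref{eq:LPS}, with $e_2$ itself and without structural hypotheses. The full supremum is \textbf{optimal} (Theorem~\ref{thm:optimal}): if $F\ge0$ is any nondecreasing function such that $\cE[\psi]\ge\int F(\rho)$ for all bosonic states, then
\[
	F(t)\le C_dF_1(t)\qquad\text{for all }t>0 .
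\]
The prefactor in \eqref{eq:main-intro} tends to $1$ as $K\to0$, uniformly in $W$. Conversely, $F\le(1+o(1))F_K$ for large $K$ wherever $F_1(t)\ll t^{1+2/d}$. So the constant is also sharp in such regimes whenever $F_K$ is insensitive to the cap $K$.

Section~\ref{sec:applications} contains the following consequences.
\begin{itemize}
\item The inequality $\cE[\psi]\ge C_\LT\int\rho^{1+2/d}$ holds with $C_\LT>0$ if and only if $\inf e_2>0$. The best constant is comparable to $\min\{1,\inf e_2\}^{2/d}$.
\item For $d=3$, let $a_R$ be the scattering length of $W\one_{\{|x|<R\}}$. For each $\eta\in(0,1)$ there is $\delta>0$, independent of $W$, such that
\[
	\cE[\psi]\ge(1-\eta)\int_{\R^3}\Big(|\nabla\sqrt\rho|^2+\sup_{R>0}\min\Big\{4\pi a_R\rho^2,\frac{\delta\rho}{R^2}\Big\}\Big).
\]
This version of \eqref{eq:GP} holds in all states, and its last term has the optimal order at all densities.
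\item For Coulomb repulsion in $d=3$ the optimal power at high density is $\rho^{3/2}$, whereas \eqref{eq:LPS} gives $\rho^{4/3}$.
\item For $W=\lambda|x|^{-2}$ in $d=2$ one has $C_\LT\sim\pi\sqrt{2\lambda}$ as $\lambda\to0$.
\end{itemize}

The proof has two steps. In Section~\ref{sec:basic} we show that scattering energies add up in cubes with many particles, even if the ranges of the potentials overlap, and that this uses almost none of the energy $\int|\nabla\sqrt\rho|^2$. In Section~\ref{sec:general} we localize to level sets of $\rho$, in the spirit of Maz'ya's truncation method \cite{Mazya}. This replaces both the tree of cubes and the local uncertainty assumption of \cite{LPS}. The converse bounds are proved in Section~\ref{sec:sharp}.

We do not determine the best constant in the strongly correlated regime, where $F_1(t)$ is of order $t^{1+2/d}$. For $d=1$ that question contains the fermionic Lieb-Thirring problem solved in \cite{RS}. We have also not evaluated $C_d$ or optimized the exponent $1/(d+11)$.

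\section{Basic Energy Estimates}\label{sec:basic}
Throughout, $C$ and $c$ are positive constants depending only on $d$, and $A\asymp B$ means $cB\le A\le CB$. The parameter $\eps$ always lies in $(0,\eps_0]$, with $\eps_0=\eps_0(d)$ sufficiently small. We write $B_R=\{|x|<R\}$, and norms without subscript are $L^2$ norms.

Replacing $\psi$ by the square root of the symmetrization of $|\psi|^2$ preserves $\rho$ and does not increase the energy \cite[Theorem~7.8]{LL}. For lower bounds we may therefore take $\psi$ nonnegative and symmetric. On a unit cube of any dimension we have Poincar\'e's inequality $\pi^2\norm{\phi-\bar\phi}^2\le\norm{\nabla\phi}^2$, where $\bar\phi$ is the mean. If $\phi\ge0$ and $\norm\phi=1$, it gives
\begin{align}\label{eq:poincare}
	\norm{\phi-1}^2=2(1-\bar\phi)\le2(1-\bar\phi^2)\le\norm{\nabla\phi}^2 .
\end{align}

\subsection{Two Particles}
For $R,\ell>0$ we define a truncated and screened scattering energy,
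\[
	b(R,\ell):=\inf_{\omega\in H^1(\R^d;\R)}\Big\{\int_{\R^d}\big(|\nabla\omega|^2+\ell^{-2}\omega^2\big)+\frac12\int_{B_R}W(1-\omega)^2\Big\}.
\]
The following routine facts are proved in the Appendix.

\begin{lemma}\label{lem:scattering}
The infimum $b=b(R,\ell)$ is finite and has a unique minimizer $\omega$. It is even, $0\le\omega\le1$, and
\begin{align}\label{eq:omega}
	\int\omega\le\ell^2b,\qquad \int|\nabla\omega|\le C\ell b,\qquad
	\int\omega^2\le C\ell^2b\,(\ell^{2-d}b)^{1/d}.
\end{align}
If $W$ is bounded, then $U:=\frac12W\one_{B_R}(1-\omega)$ satisfies $(-\Delta+\ell^{-2})\omega=U$ and $\int U=b$. In general, $b$ and $e_2$ are the increasing limits of their values for $\min\{W,j\}$ as $j\to\infty$.
\end{lemma}

The next identity plays the role of Dyson's lemma \cite{Dyson,LY98}; see \cite{NRT,RT} for other non-radial versions. It is linear in $\phi$, so it can be summed over overlapping scatterers.

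\begin{lemma}\label{lem:dyson}
Let $W$ be bounded, $V:=\frac12W\one_{B_\eps}$ and $b:=b(\eps,1)$. There are functions $k,w\ge0$ and a vector field $A$, all compactly supported in $B_{2\eps}$, such that
\begin{align}\label{eq:dyson}
	\int k\phi=\int\big(A\cdot\nabla\phi+w\sqrt V\phi\big)\qquad\text{for all }\phi\in H^1(B_{2\eps}),
\end{align}
and
\[
	\int k=b,\qquad\norm k\le C\eps^{-d/2}b,\qquad\norm A_1\le\eps b,\qquad\norm A^2+\norm w^2\le(1+\eps^2)b .
\]
\end{lemma}
\begin{proof}
Fix a smooth radial probability density $h_0$ compactly supported in $B_{1/2}$, and let $h=\eps^{-d}(h_0*h_0)(\cdot/\eps)$. Then $\hat h(q)=\int he^{-iq\cdot x}dx$ lies in $[0,1]$. The radial field
\[
	Z(x):=\frac{x}{|\mathbb S^{d-1}||x|^d}\int_{|y|>|x|}h(y)\,dy
\]
is compactly supported in $B_\eps$ and satisfies $\operatorname{div}Z=\delta_0-h$ and $\norm Z_1=\int|y|h\le\eps$. By symmetry $\hat Z(q)$ is parallel to $q$, so $|q||\hat Z(q)|=1-\hat h(q)\le1$. Hence $(1+|q|^2)|\hat Z(q)|^2\le1+\eps^2$.

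With $\omega,U$ from Lemma~\ref{lem:scattering}, put $k=h*U$, $A=Z*U$ and $w=\sqrt V(1-\omega)$. Then $\operatorname{div}A=U-k$ and $w\sqrt V=U$, which gives \eqref{eq:dyson}. The first three bounds follow from $\int U=b$ and Young's inequality. Finally, $\norm w^2=\int U(1-\omega)$, and Plancherel's theorem gives
\[
	\norm A^2\le(1+\eps^2)\langle U,(1-\Delta)^{-1}U\rangle=(1+\eps^2)\int U\omega . \qedhere
\]
\end{proof}

\begin{lemma}\label{lem:compare}
Let $L,\ell>0$. For every finite $e$ with $0\le e\le e_2(L^d)$,
\begin{align}\label{eq:b-lower}
	b(\sqrt d\,L,\ell)\ge\frac{L^{d-2}\,e}{2(1+e\ell^2/L^2)} .
\end{align}
Conversely, if $e_2(L^d)\le\eps^{d+2}$, then
\begin{align}\label{eq:b-upper}
	b(\eps L,L)\le\tfrac12(1+C\eps)L^{d-2}e_2(L^d).
\end{align}
\end{lemma}
\begin{proof}
By scaling we may take $L=1$ and $Q=[0,1]^d$. Let $\omega$ be the minimizer for $b=b(\sqrt d,\ell)$. On $Q^2$ the function $1-\omega(x_1-x_2)$ has energy at most $2b$ and squared norm at least $1-2\ell^2b$. Thus $e(1-2\ell^2b)\le2b$, which is \eqref{eq:b-lower}.

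For \eqref{eq:b-upper} we may assume by Lemma~\ref{lem:scattering} that $W$ is bounded. Let $b=b(\eps,1)$, let $\Psi\ge0$ be a symmetric minimizer for $e_2=e_2(1)$, and set
\[
	\sigma(y):=\int_Q\big(|\nabla_x\Psi(x,y)|^2+\tfrac12W(x-y)\Psi(x,y)^2\big)dx .
\]
Then $\int_Q\sigma=e_2/2$, and $\norm{\Psi-1}^2\le e_2$ by \eqref{eq:poincare}. For a.e.\ $y\in Q':=[2\eps,1-2\eps]^d$, Lemma~\ref{lem:dyson} gives $\int k(x-y)\Psi(x,y)\,dx\le((1+\eps^2)b\,\sigma(y))^{1/2}$. Integration over $Q'$ yields
\[
	b\big(|Q'|-C\eps^{-d/2}\sqrt{e_2}\big)\le\big((1+\eps^2)b\,e_2/2\big)^{1/2},
\]
and the left side is at least $(1-C\eps)b$.
\end{proof}

\subsection{Many Particles}
\begin{lemma}\label{lem:many}
Let $W$ be bounded, $Q=[0,1]^d$ and $b=b(\eps,1)$. Suppose that $m\ge1/\eps$ and $\mu:=mb\le\eps^{d+9}$. Let $n\ge1$, and let $\psi\in H^1(Q^n)$ be nonnegative, symmetric and normalized, with energy $E$ on $Q^n$ and density $\rho$. Then
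\begin{align}\label{eq:many}
	(1+C\eps^5)E\ \ge\ \int_Q|\nabla\sqrt\rho|^2+\mu\big((2-C\eps)n-m\big).
\end{align}
\end{lemma}
\begin{proof}
Since $E\ge\int_Q|\nabla\sqrt\rho|^2$ by the Hoffmann-Ostenhof inequality \cite{HO}, we may assume $b>0$ and $n\ge2$. Write $\psi=\psi(x,X)$ with $X=(x_2,\dots,x_n)$. We keep only the interaction of the first particle with those in
\[
	J:=\{2,\dots,p+1\},\qquad p:=\min\{n-1,\lfloor2m\rfloor\}.
\]
Note that $pb\le2\mu$. Take $V,k,w,A$ from Lemma~\ref{lem:dyson}, and let $V_j=V(x-x_j)$, and likewise $k_j,w_j,A_j$. Put
\[
	\tau:=\norm{\nabla_x\psi}^2\le E/n,\qquad u:=\sqrt{\rho/n},\qquad\bar\psi(X):=\int_Q\psi(x,X)\,dx .
\]
Write $\psi=u\Phi$, with $\Phi:=1$ where $u=0$. Then $\norm{\Phi(x,\cdot)}=1$ and $\nabla u=\int\Phi\nabla_x\psi\,dX$ for a.e.\ $x$. Consequently $\norm{\nabla_x\psi-\Phi\nabla u}^2=\tau-\norm{\nabla u}^2$, and
\begin{align}\label{eq:D}
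	\frac En\ge\norm{\nabla u}^2+D,\qquad
	D:=\norm{\nabla_x\psi-\Phi\nabla u}^2+\sum_{j\in J}\norm{\sqrt{V_j}\,\psi}^2 .
\end{align}
Poincar\'e's inequality and \eqref{eq:poincare} give
\begin{align}\label{eq:close}
	\norm{\psi-\bar\psi}^2=1-\norm{\bar\psi}^2\le\tau,\qquad\norm{\Phi-\psi}^2=\norm{u-1}^2\le\tau .
\end{align}

\emph{Step 1: selecting scatterers.} Let $\Gamma(y):=\int|A(x)||A(x+y)|\,dx$, so that $\int\Gamma\le\eps^2b^2$. For $j\in J$ let $\cG_j$ be the set of $X$ for which
\[
	x_j\in[2\eps,1-2\eps]^d,\qquad u(x_j)\le2,\qquad\sum_{i\in J\setminus\{j\}}\Gamma(x_j-x_i)\le\mu b .
\]
Fix all variables except $x_j$. By Markov's inequality and \eqref{eq:close}, the points $x_j\in Q$ violating one of these conditions form a set of measure at most $4d\eps+\tau+2\eps^2$. Let $\Pi_j$ denote averaging in $x_j$. By symmetry $\norm{\psi-\Pi_j\psi}^2\le\tau$. Since $\bar\psi^2\le\int\psi^2dx$, we obtain
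\begin{align}\label{eq:bad}
	\int_{\cG_j^c}\bar\psi^2\le\norm{\one_{\cG_j^c}\psi}^2\le2\norm{\one_{\cG_j^c}\Pi_j\psi}^2+2\tau\le C(\eps+\tau).
\end{align}
We will estimate in two ways the quantity
\[
	M:=\sum_{j\in J}\int_{Q^n}\one_{\cG_j}\,\bar\psi\,k_j\,\psi .
\]
Inserting $\psi=\bar\psi+(\psi-\bar\psi)$ and using \eqref{eq:close} and \eqref{eq:bad}, we find
\begin{align}\label{eq:M-lower}
	M\ge pb\big(1-C(\eps+\tau)-C\eps^{-d/2}\sqrt\tau\big)\ge pb-C\eps\mu-C\eps^5\tau .
\end{align}
The last step uses $\eps^{-d/2}\sqrt\tau\le\eps+\eps^{-d-1}\tau$ and $\mu\le\eps^{d+9}$.

\emph{Step 2: almost orthogonality.} Let $Y:=\bar\psi\sum_{j\in J}\one_{\cG_j}A_j$. By \eqref{eq:dyson},
\begin{align}\label{eq:M-split}
	M=\langle\nabla_x\psi-\Phi\nabla u,Y\rangle+\sum_{j\in J}\langle\sqrt{V_j}\,\psi,\one_{\cG_j}\bar\psi\,w_j\rangle+\langle\Phi\nabla u,Y\rangle .
\end{align}
Expanding the square gives $\norm{Y(x,\cdot)}^2\le y_1(x)+y_2(x)$, where
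\[
	y_1:=\sum_{j\in J}\int_{\cG_j}\bar\psi^2|A_j|^2\,dX,\qquad
	y_2:=\sum_{j\in J}\int_{\cG_j}\bar\psi^2\sum_{i\in J\setminus\{j\}}|A_j||A_i|\,dX .
\]
Here $\int y_1\le p\norm A^2$, and $\int y_2\le p\mu b\le2\mu^2$ by the definition of $\cG_j$. The first two terms of \eqref{eq:M-split} are therefore together at most
\begin{align}\label{eq:M-main}
	\tfrac12D+\tfrac12p\big(\norm A^2+\norm w^2\big)+\mu^2\le\tfrac12D+\tfrac12pb+C\eps\mu .
\end{align}

\emph{Step 3: the density gradient.} The $x_j$-marginal of $\one_{\cG_j}\bar\psi^2$ is at most $u^2\one_{\{u\le2\}}\le4$. Hence, for every $x$,
\[
	y_1(x)\le4p\norm A^2\le16\mu,\qquad\int\bar\psi\,|Y|\,dX\le4p\norm A_1\le8\mu .
\]
We write $\Phi=(\Phi-\bar\psi)+\bar\psi$ and use $\norm{\Phi(x,\cdot)-\bar\psi}\le2$ to get
\[
	\Big|\int\Phi\,Y\,dX\Big|\le4\sqrt\mu\,\norm{\Phi(x,\cdot)-\bar\psi}+2\sqrt{y_2(x)}+8\mu .
\]
Since $\norm{\nabla u}\le\sqrt\tau$, and $\norm{\Phi-\bar\psi}\le2\sqrt\tau$ by \eqref{eq:close}, it follows that
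\begin{align}\label{eq:M-grad}
	|\langle\Phi\nabla u,Y\rangle|\le C\sqrt\tau\,(\sqrt{\mu\tau}+\mu)\le C\sqrt\mu\,(\tau+\mu)\le C\eps^5(\tau+\mu).
\end{align}

Combining \eqref{eq:M-lower}--\eqref{eq:M-grad} gives $D\ge pb-C\eps\mu-C\eps^5\tau$. By \eqref{eq:D},
\[
	(1+C\eps^5)E\ge\int_Q|\nabla\sqrt\rho|^2+npb-C\eps\mu n .
\]
Finally, $np\ge n\min\{n,2m\}-n\ge2mn-m^2-n$ and $b\le\eps\mu$. This proves \eqref{eq:many}.
\end{proof}

Now let $\psi\in H^1(\R^{dN})$ be nonnegative, symmetric and normalized. Its \emph{excess energy density} is
\[
	P(x):=N\int\Big(|\nabla_x\psi(x,X)|^2+\frac12\sum_{j=2}^NW(x-x_j)\psi(x,X)^2\Big)dX-|\nabla\sqrt\rho(x)|^2 .
\]
We have $\sqrt\rho\,\nabla\sqrt\rho=N\int\psi\nabla_x\psi\,dX$, so $P\ge0$ by the Cauchy-Schwarz inequality, and
\begin{align}\label{eq:E-split}
	\cE[\psi]=\int_{\R^d}\big(P+|\nabla\sqrt\rho|^2\big).
\end{align}

\begin{theorem}[Local Exclusion]\label{thm:local}
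Let $W$ be bounded and let $Q$ be a cube of side $\Lambda$. Suppose that
\[
	t|Q|\ge1/\eps,\qquad0\le\mu\le\min\{t\,b(\eps\Lambda,\Lambda),\ \eps^{d+9}\Lambda^{-2}\}.
\]
Let $\chi\in H^1(Q)$ satisfy $0\le\chi\le1$ and $\sqrt\rho\,\nabla\chi\in L^2(Q)$, and put $v:=\chi\sqrt\rho$. Then
\[
	\int_Q\big(\chi^2P+C\eps^5|\nabla v|^2\big)\ge\mu\Big((2-C\eps)\int_Qv^2-t|Q|\Big).
\]
\end{theorem}
\begin{proof}
By scaling and translation let $Q=[0,1]^d$. Replacing $W$ by $\lambda W$ with $\lambda\in[0,1]$ decreases $P$, and $b(\eps,1)$ is a Lipschitz function of $\lambda$ that vanishes at $0$. We may thus assume $\mu=t\,b(\eps,1)$.

We sort the particles as in \cite{DL,LPS}, but with a smooth cutoff (cf.\ \cite{Lewin}). Extend $\chi$ by zero. For $0\le n\le N$ and $\mathrm y=(x_{n+1},\dots,x_N)\in\R^{d(N-n)}$, define on $Q^n$
\[
	\psi_{n,\mathrm y}(x_1,\dots,x_n):=\binom Nn^{1/2}\psi(x_1,\dots,x_N)\prod_{i\le n}\chi(x_i)\prod_{i>n}\sqrt{1-\chi(x_i)^2}.
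\]
For a.e.\ $\mathrm y$ this function lies in $H^1(Q^n)$. Let $E_{n,\mathrm y}$ and $\rho_{n,\mathrm y}$ be its unnormalized energy and density. Expanding $1=\prod_i(\chi(x_i)^2+(1-\chi(x_i)^2))$ and using symmetry, we get
\[
	\sum_n\int\norm{\psi_{n,\mathrm y}}^2d\mathrm y=1,\qquad\sum_n\int\rho_{n,\mathrm y}\,d\mathrm y=v^2,
\]
and
\begin{align*}
	\sum_n\int E_{n,\mathrm y}\,d\mathrm y
	&=N\int_Q\int\Big(|\nabla_x(\chi(x)\psi)|^2+\frac12\sum_{j\ge2}\chi(x)^2\chi(x_j)^2W(x-x_j)\psi^2\Big)dX\,dx\\
	&\le\int_Q\big(\chi^2P+|\nabla v|^2\big).
\end{align*}
Convexity of $\rho\mapsto\int|\nabla\sqrt\rho|^2$ gives $\sum_n\int\int_Q|\nabla\sqrt{\rho_{n,\mathrm y}}|^2dx\,d\mathrm y\ge\int_Q|\nabla v|^2$. We apply Lemma~\ref{lem:many} with $m=t$ to each $\psi_{n,\mathrm y}$, noting that \eqref{eq:many} is trivial for $n=0$. Summation yields
\[
	(1+C\eps^5)\int_Q\big(\chi^2P+|\nabla v|^2\big)\ge\int_Q|\nabla v|^2+\mu\Big((2-C\eps)\int_Qv^2-t\Big).
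\]
Subtract $\int_Q|\nabla v|^2$ and divide by $1+C\eps^5$.
\end{proof}

\section{General Lieb-Thirring Bounds}\label{sec:general}
\subsection{Preliminaries}
With $n=tL^d$ in \eqref{eq:F}, the energy per particle becomes
\begin{align}\label{eq:mu}
	\mu_K(t):=\frac{F_K(t)}t=\sup_{L^d\ge2/t}\min\Big\{\frac t2L^{d-2}e_2(L^d),\ \frac K{L^2}\Big\}.
\end{align}
It is nondecreasing in $t$ and in $K$, and
\begin{align}\label{eq:K}
	\mu_{K'}\ge(K'/K)\,\mu_K\qquad\text{for }K'\le K .
\end{align}
We first estimate the energy in a region where the density is nearly constant.

\begin{lemma}\label{lem:level}
Let $W$ be bounded, $\psi$ as above, and $K=\eps^{d+11}/d$. For $s\in\R$ let $I=[s-\eps,s]$ and $I^+=[s-\eps-\eps^2,s+\eps^2]$. Then
\[
	\int_{\{\ln\rho\in I^+\}}\big(P+C\eps|\nabla\sqrt\rho|^2\big)\ge(1-C\eps)\,\mu_K(e^s)\int_{\{\ln\rho\in I\}}\rho .
\]
\end{lemma}
\begin{proof}
Let $t=e^s$, fix $L$ with $n:=tL^d\ge2$, and put
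\[
	z:=\min\{\tfrac n2e_2(L^d),K\},\qquad\mu:=\frac z{(1+\eps)L^2},\qquad\Lambda:=\frac{\sqrt d\,L}\eps .
\]
Then $t\Lambda^d\ge1/\eps$ and $\mu\Lambda^2\le\eps^{d+9}$. Apply \eqref{eq:b-lower} with $\ell=\Lambda$ and $e=2z/n\le K$. Since $K\Lambda^2/L^2\le\eps$, it gives $t\,b(\eps\Lambda,\Lambda)\ge\mu$. So Theorem~\ref{thm:local} applies to cubes of side $\Lambda$.

Let $g$ be the continuous function that equals $1$ on $I$, vanishes outside $I^+$ and is affine in between. Take $\chi=g(\ln\rho)$, which is a Lipschitz function of $\sqrt\rho$ vanishing near zero. By the chain rule, $\sqrt\rho\,\nabla\chi\in L^2$ and $v=\chi\sqrt\rho$ satisfies
\begin{align}\label{eq:chain}
	|\nabla v|\le3\eps^{-2}|\nabla\sqrt\rho|\,\one_{\{\ln\rho\in I^+\}} .
\end{align}
Let $\Omega=\{\ln\rho\in I\}$. We claim that for each cube $Q$ of side $\Lambda$,
\begin{align}\label{eq:cube}
	\int_Q\big(\chi^2P+C\eps^5|\nabla v|^2\big)\ge(1-C\eps)\,\mu\int_{Q\cap\Omega}\rho .
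\end{align}
Let $\bar v$ be the mean of $v$ over $Q$. If $\bar v\ge(1-2\eps)\sqrt t$, then $t|Q|\le(1+C\eps)\int_Qv^2$, and \eqref{eq:cube} follows from Theorem~\ref{thm:local}. Otherwise we note that $v=\sqrt\rho\ge(1-\eps)\sqrt t$ on $\Omega$, so that $v-\bar v\ge\eps\sqrt\rho$ there. Poincar\'e's inequality then gives
\[
	\eps^5\int_Q|\nabla v|^2\ge\frac{\eps^7}{\Lambda^2}\int_{Q\cap\Omega}\rho\ge\mu\int_{Q\cap\Omega}\rho .
\]
This proves \eqref{eq:cube}. Sum it over a tiling of $\R^d$, insert \eqref{eq:chain}, and take the supremum over $L$.
\end{proof}

\subsection{The Main Inequality}
We allow the cap $K$ to vary slowly with the density. A single functional can then be asymptotically exact at low density and of optimal order at high density. Constant $K$ gives \eqref{eq:main-intro}.

\begin{theorem}[Lieb-Thirring inequality]\label{thm:main}
For each $d\ge1$ there is a constant $C_d$ with the following property. Let $W:\R^d\to[0,\infty]$ be measurable and even, and let $K:(0,\infty)\to(0,1]$ satisfy $|\ln K(t)-\ln K(t')|\le|\ln t-\ln t'|$. Then for all $N\ge1$ and all normalized $\psi\in H^1(\R^{dN})$,
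\[
	\langle\psi,(\hat T+\hat W)\psi\rangle\ \ge\ \int_{\{\rho>0\}}\frac{|\nabla\sqrt\rho|^2+F_{K(\rho)}(\rho)}{1+C_d\,K(\rho)^{1/(d+11)}}\,dx .
\]
\end{theorem}
\begin{proof}
We may take $\psi$ nonnegative and symmetric. By Lemma~\ref{lem:scattering}, the functions $F_K$ for $\min\{W,j\}$ increase to that for $W$. By monotone convergence we may thus assume that $W$ is bounded.

Let $K_*:=\eps_0^{d+11}/d$ and $\kappa:=\min\{K,K_*\}$, and define $\eps_s$ by $\kappa(e^s)=\eps_s^{d+11}/d$. Then $|\ln\eps_s-\ln\eps_r|\le|s-r|$. Let $I_s,I_s^+$ be the intervals of Lemma~\ref{lem:level} with $\eps=\eps_s$. If $r\in I_s^+$, then $|s-r|\le2\eps_s$, and hence $|\eps_s/\eps_r-1|\le C\eps_r$. Also $\eps_s\ge\eps_r-\eps_r^2$ whenever $|s-r|\le\eps_r$. Therefore
\[
	[r,\,r+\eps_r-\eps_r^2]\subset\{s:r\in I_s\}\subset\{s:r\in I^+_s\}\subset[r-C\eps_r^2,\,r+\eps_r+C\eps_r^2].
\]
For a sufficiently large constant $C_1$ and small $\eps_0$, the positive measure $d\nu(s):=(1-C_1\eps_s)\,ds/\eps_s$ consequently satisfies
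\[
	\nu\{s:r\in I^+_s\}\le1,\qquad\nu\{s:r\in I_s\}\ge1-C\eps_r\qquad\text{for all }r\in\R .
\]
For $r\in I_s$, monotonicity and \eqref{eq:K} give $\mu_{\kappa(e^s)}(e^s)\ge e^{-\eps_s}\mu_{\kappa(e^r)}(e^r)$.

We now integrate Lemma~\ref{lem:level} against $d\nu(s)$ and use Tonelli's theorem, with $r=\ln\rho(x)$. This yields
\[
	\int_{\{\rho>0\}}\big(P+C\eps_{\ln\rho}|\nabla\sqrt\rho|^2\big)\ge\int_{\{\rho>0\}}(1-C\eps_{\ln\rho})F_{\kappa(\rho)}(\rho).
\]
By \eqref{eq:E-split},
\[
	\cE[\psi]\ge\int_{\{\rho>0\}}(1-C\eps_{\ln\rho})\big(|\nabla\sqrt\rho|^2+F_{\kappa(\rho)}(\rho)\big),
\]
and we may assume $C\eps_0\le1/2$. Where $K(\rho)\le K_*$, the integrand has the required lower bound. Elsewhere $F_{\kappa(\rho)}\ge K_*F_{K(\rho)}$ by \eqref{eq:K}, and it suffices to enlarge $C_d$.
\end{proof}

\section{Applications}\label{sec:applications}
Call a nondecreasing function $F:[0,\infty)\to[0,\infty)$ \emph{admissible} for $W$ if $\cE[\psi]\ge\int F(\rho)$ for all $N\ge1$ and all normalized symmetric $\psi\in H^1(\R^{dN})$. By Theorem~\ref{thm:main}, $cF_1$ is admissible. More generally, so is
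\begin{align}\label{eq:variable}
	t\mapsto\frac{t\,\mu_{K(t)}(t)}{1+C_dK(t)^{1/(d+11)}}
\end{align}
for every nondecreasing $K$ allowed in that theorem. The upper bounds below use results of Section~\ref{sec:sharp}, which is independent of the present section.

\subsection{The Classical Lieb-Thirring Inequality}
Let $C_\LT(W)\ge0$ be the largest constant for which $C_\LT(W)\,t^{1+2/d}$ is admissible.

\begin{theorem}
For every $W$ one has $C_\LT(W)\asymp e_*^{2/d}$, where $e_*:=\min\{1,\inf_{L>0}e_2(L^d)\}$.
\end{theorem}
\begin{proof}
If $e_*>0$, the choice $n=2/e_*$ in \eqref{eq:F} gives $F_1(t)\ge(e_*/2)^{2/d}t^{1+2/d}$. Conversely, $C_\LT(W)\le C$ by \eqref{eq:one}. If $e_2(L^d)<e<\infty$, then \eqref{eq:criterion} with $t=c_0/(eL^d)$ gives $C_\LT(W)\le Ce^{2/d}$.
\end{proof}

\subsection{Estimates in Terms of Scattering Lengths}
Let $d\ge3$. For $0<R\le\infty$ let
\[
	b_R:=\inf_{\omega\in\dot H^1(\R^d;\R)}\Big\{\int_{\R^d}|\nabla\omega|^2+\frac12\int_{B_R}W(1-\omega)^2\Big\}.
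\]
For $d=3$ we have $b_R=4\pi a_R$, by the variational definition of the scattering length. Clearly $b_R\le b(R,\ell)$ and $b_R\le CR^{d-2}$. The argument in the Appendix shows that $b_R\uparrow b_\infty$, and that a minimizer with $0\le\omega\le1$ exists when $b_R<\infty$. Define
\[
	S_\delta(t):=\sup_{0<R<\infty}\min\{b_Rt^2,\ \delta tR^{-2}\}.
\]

\begin{theorem}\label{thm:scat}
Let $d\ge3$. For every $\eta\in(0,1)$ there is $\delta=\delta(d,\eta)>0$ such that for all $W$, $N$ and normalized $\psi$,
\begin{align}\label{eq:scat}
	\cE[\psi]\ge(1-\eta)\int_{\R^d}\big(|\nabla\sqrt\rho|^2+S_\delta(\rho)\big).
\end{align}
Moreover $F_1\asymp S_1$. If $0<b_\infty<\infty$, then every admissible $F$ has $\limsup_{t\to0}F(t)/t^2\le b_\infty$, and some admissible $F$ has $F(t)/t^2\to b_\infty$.
\end{theorem}
\begin{proof}
Let $K=\eps^{d+11}$. Given $t$ and $R$, put
\[
	\mu:=\min\{tb_R,\delta R^{-2}\},\qquad L:=\max\{R/\eps,(2/t)^{1/d}\}.
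\]
We have $\mu\le(tb_R)^{2/d}(\delta R^{-2})^{1-2/d}\le C\delta^{1-2/d}t^{2/d}$. Hence $\mu L^2\le K$ if $\delta=\delta(d,\eps)$ is small. If $e_2(L^d)>\eps^{d+2}$, then $\frac t2L^{d-2}e_2(L^d)\ge KL^{-2}\ge\mu$. Otherwise \eqref{eq:b-upper} gives $\frac t2L^{d-2}e_2(L^d)\ge(1-C\eps)tb_R$. Thus $F_K\ge(1-C\eps)S_\delta$. This implies $F_1\ge cS_1$ and, by Theorem~\ref{thm:main}, also \eqref{eq:scat}.

For the converse let $R=\sqrt d\,L$. Cutting off the minimizer for $b_R$ between the radii $R$ and $2R$ and using Hardy's inequality, we find $b(R,L)\le Cb_R$. By \eqref{eq:b-lower}, $L^{d-2}\min\{e_2(L^d),1\}\le Cb_R$. Replacing $e_2$ by $\min\{e_2,1\}$ does not change $F_1$, so $F_1\le CS_1$.

Now let $0<b_\infty<\infty$. By \eqref{eq:b-upper}, $\liminf_{L\to\infty}\frac12L^{d-2}e_2(L^d)\ge b_\infty$. Take $K(t)=\min\{1,t^{1/4}\}$ in \eqref{eq:variable} and $L^d=2/t$ in \eqref{eq:mu}. Since $\frac14+\frac2d<1$, the resulting admissible function has $\liminf_{t\to0}F(t)/t^2\ge b_\infty$.

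Finally, if $\omega$ is the minimizer for $b_\infty$, then $(\omega-\eps)_+/(1-\eps)$ belongs to $H^1$. Using it as a trial function, we find an $\ell$ such that $b(R,\ell)\le(1+C\eps)b_\infty$ for all $R$. Lemma~\ref{lem:trial} with $R\to\infty$ then gives $F(t)\le(1+C\eps)b_\infty t^2$ for all admissible $F$ and small $t$.
\end{proof}

\subsection{Homogeneous Potentials}
For $W=W_0|x|^{-\beta}$ with $\beta\ne2$, the coupling $W_0$ can be removed by scaling.

\begin{proposition}
Let $W=|x|^{-\beta}$. Then $F_1(t)\asymp\min\{t^{1+2/d},f_\beta(t)\}$, with constants depending on $d$ and $\beta$, where
\[
	f_\beta(t)=\begin{cases}
	t^{1+2/(d+2-\beta)},&0\le\beta<d,\\
	t^2\ln(2+1/t),&\beta=d\ge3,\\
	t^2,&\beta>d\ge3 .
	\end{cases}
\]
\end{proposition}
\begin{proof}
Let $\beta<d$. The minimum of $W(x_1-x_2)$ on $Q^2$ and the constant trial function show that $e_2(L^d)\asymp L^{2-\beta}$. The two entries in \eqref{eq:mu} are thus of order $tL^{d-\beta}$ and $L^{-2}$. These cross at $\xi=t^{-1/(d+2-\beta)}$, so $\mu_1(t)\asymp\min\{\xi^{-2},t^{2/d}\}$.

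Let $\beta\ge d\ge3$. For bounded $V$ with $0\le V\le\frac12W\one_{B_R}$, the Cauchy-Schwarz and Sobolev inequalities give, with $\omega$ the minimizer for $b_R$,
\[
	\int V=\int V(1-\omega)+\int V\omega\le\big(\norm V_1^{1/2}+C\norm V_{2d/(d+2)}\big)\sqrt{b_R}.
\]
For $R\le2$, taking $V$ to be a small multiple of $R^{-2}\one_{B_R}$ shows $b_R\asymp R^{d-2}$. For $R\ge2$, taking $V=\frac12W\one_{B_R\setminus B_1}$ bounds $b_R$ from below by a multiple of $\ln R$ if $\beta=d$, and by a constant if $\beta>d$. A fixed cutoff equal to $1$ on $B_1$ gives matching upper bounds. Now use $F_1\asymp S_1$.
\end{proof}

\begin{remark}
The corresponding bound in \cite{LPS} is $\min\{t^{1+2/d},t^{1+\beta/d}\}$. It misses the optimal order by a power for $\beta<d$, $\beta\ne2$, and by a logarithm for $\beta=d\ge3$. Our exponent for $\beta<d$ is that of the endpoint one-body Coulomb-Sobolev inequalities \cite{Lions,BFV}.
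\end{remark}

\begin{theorem}
For $d=2$ one has $C_\LT(\lambda|x|^{-2})=(1+o(1))\,\pi\sqrt{2\lambda}$ as $\lambda\to0$.
\end{theorem}
\begin{proof}
By scaling $e_2$ is a constant, so $F_K(t)=\frac12\min\{e_2,K\}t^2$. Put $\alpha=\sqrt{\lambda/2}$. The trial function $\omega=(1-(|x|/\sqrt2)^\alpha)_+$ gives $b(\sqrt2,1)\le2\pi\alpha+C\alpha^2$. Hence $e_2\le(4\pi+o(1))\alpha$ by \eqref{eq:b-lower}.

The minimizer $\omega=1-f$ for $b(\eps,1)$ is radial by uniqueness, and $\liminf_{r\to0}f(r)=0$ because its energy is finite. Integrating $f'^2+\alpha^2f^2/r^2\ge\alpha(f^2)'/r$ shows that $B_\eps$ contributes at least $2\pi\alpha f(\eps)^2$. By the trace inequality the exterior contributes at least $c_\eps(1-f(\eps))^2$, with $c_\eps>0$ independent of $\lambda$. Thus $b(\eps,1)\ge((2\pi\alpha)^{-1}+c_\eps^{-1})^{-1}$. Since $\eps$ is arbitrary, \eqref{eq:b-upper} gives $e_2=(4\pi+o(1))\alpha$.

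Theorem~\ref{thm:main} with $K=e_2$ and Theorem~\ref{thm:optimal}(ii) now show that $C_\LT=(1+o(1))e_2/2$.
\end{proof}

\subsection{The Lieb-Liniger Model}
Theorem~\ref{thm:main} extends to the point interaction $W=4\eta\delta_0$, $\eta\ge0$, in $d=1$, which is also treated in \cite{LPS}. Indeed, let $W_j=2\eta j\one_{\{|x|<1/j\}}$. By the trace theorem, the interaction forms of $W_j$ converge to that of $W$ uniformly on bounded subsets of $H^1(Q^2)$ and of $H^1(\R^N)$. Hence $\cE[\psi]$ and $e_2$ converge, and $\liminf_jF_K(t;W_j)\ge F_K(t;W)$. Fatou's lemma gives the claim.

\section{Sharpness of the Bounds}\label{sec:sharp}
By dilating a fixed function we obtain a one-particle state with energy $Ct^{2/d}$ whose density is at least $t$ on a set of measure $c/t$. Hence every admissible $F$ satisfies
\begin{align}\label{eq:one}
	F(t)\le Ct^{1+2/d}.
\end{align}
To do better we use pair-product trial states, a standard device going back to Jastrow \cite{Jastrow}; see also \cite{Dyson,LSY}.

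\begin{lemma}\label{lem:trial}
If $F$ is admissible and $t\ell^2b(R,\ell)\le\eps^2$, then
\[
	F(t)\le(1+C\eps)\,b(R,\ell)\,t^2+C\eps^{-2}tR^{-2}.
\]
\end{lemma}
\begin{proof}
Let $B'=B_{(1-\eps)R/2}$. If $\eps t|B'|<1$, the claim follows from \eqref{eq:one}. Otherwise take $0\le\vartheta\le1$ equal to $1$ on $B'$ and to $0$ outside $B_{R/2}$, with $|\nabla\vartheta|\le2/(\eps R)$. There is an integer $N\ge1/\eps$ with
\[
	\bar\rho:=N/\norm\vartheta^2\in[(1+\eps)t,(1+2\eps)t].
\]
Put $\varphi=\vartheta/\norm\vartheta$. Then $N\varphi^2\le\bar\rho$, with equality on $B'$, and $\norm{\nabla\varphi}^2\le C\eps^{-1}R^{-2}$. Let $\omega=1-f$ be the minimizer for $b=b(R,\ell)$, and define
\[
	\Psi_k:=\prod_{i\le k}\varphi(x_i)\prod_{i<j\le k}f(x_i-x_j),\qquad\cN_k:=\norm{\Psi_k}^2 .
\]
By \eqref{eq:omega}, $\bar\rho\int(1-f^2)\le4\eps^2$. The inequalities
\[
	1-\sum_j\big(1-f(x-x_j)^2\big)\le\prod_jf(x-x_j)^2\le1
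\]
therefore give $(1-4\eps^2)\cN_{k-1}\le\cN_k\le\cN_{k-1}$ for $k\le N$. They also show that the density of $\psi=\Psi_N/\sqrt{\cN_N}$ satisfies
\[
	\rho\ge N\varphi^2\,\frac{\cN_{N-1}-4\eps^2\cN_{N-2}}{\cN_N}\ge(1-8\eps^2)N\varphi^2 .
\]
In particular $\rho\ge t$ on $B'$, so $F(t)|B'|\le\cE[\psi]$.

In $\nabla_1\Psi_N$ we separate the derivative of $\varphi$ from those of the factors $f$, using $|y+z|^2\le(1+\eps^{-1})|y|^2+(1+\eps)|z|^2$, and expand the second square. Each resulting term of the energy singles out at most three particles. We bound by $1$ all undifferentiated factors $f$ involving these particles, except the one that accompanies $W$. Since all pair distances are less than $R$, this gives
\[
	\cE[\psi]\le\frac{N\cN_{N-3}}{\cN_N}\Big((1+\eps^{-1})\norm{\nabla\varphi}^2+(1+\eps)\big(\bar\rho\,b+\bar\rho^2\norm{\nabla\omega}_1^2\big)\Big).
\]
By \eqref{eq:omega}, $\bar\rho^2\norm{\nabla\omega}_1^2\le Ct^2\ell^2b^2\le C\eps^2tb$. Since $N\le(1+C\eps)t|B'|$, the lemma follows.
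\end{proof}

\begin{theorem}[Optimality]\label{thm:optimal}
Let $W:\R^d\to[0,\infty]$ be measurable and even, and let $F$ be admissible for $W$.
\begin{enumerate}
\item[\textup{(i)}] $F(t)\le C_dF_1(t)$ for all $t>0$, where $C_d$ depends only on $d$.
\item[\textup{(ii)}] For every $\eta>0$ there are $K\ge1$ and $\delta>0$, depending only on $d$ and $\eta$, such that $F(t)\le(1+\eta)F_K(t)$ whenever $F_1(t)\le\delta t^{1+2/d}$.
\end{enumerate}
\end{theorem}
\begin{proof}
There is a constant $c_0=c_0(d)\in(0,1)$ such that
\begin{align}\label{eq:criterion}
	F(t)\le CtL^{-2}\qquad\text{if }\ tL^d<2\ \text{ or }\ tL^de_2(L^d)\le c_0 .
\end{align}
For $tL^d<2$ this is \eqref{eq:one}. Otherwise $e_2(L^d)\le c_0\le\eps_0^{d+2}$ for small $c_0$, and \eqref{eq:b-upper} gives $tL^2b(\eps_0L,L)\le Cc_0\le\eps_0^2$. Lemma~\ref{lem:trial} with $\eps=\eps_0$, $R=\eps_0L$ and $\ell=L$ then yields \eqref{eq:criterion}.

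By \eqref{eq:mu}, every $L$ with $L^2\mu_1(t)\le c_0/2$ satisfies one of the two conditions in \eqref{eq:criterion}. Letting $L^{-2}\downarrow2\mu_1(t)/c_0$ proves (i).

For (ii) let $K=\eps^{-5}$ and $\mu=\mu_K(t)$. By (i) we may assume $\mu>0$. Define $L$ by $\mu L^2=K/2$. By \eqref{eq:K} we have $\mu\le K\delta t^{2/d}$, so
\[
	n:=tL^d\ge(2\delta)^{-d/2}.
\]
We can thus make $n$ as large as we wish, depending on $\eps$, by the choice of $\delta$. By \eqref{eq:mu}, $\min\{\frac n2e_2(L^d),K\}\le K/2$, and so $e_2(L^d)\le K/n$. Now \eqref{eq:b-upper} gives
\[
	b_0:=b(\eps L,L)\le(1+C\eps)\frac{KL^{d-2}}{2n}=(1+C\eps)\frac\mu t .
\]
Let $\ell^2=\eps^2/(4\mu)$. We use the minimizer for $b_0$ as a trial function and apply the last bound in \eqref{eq:omega}. For $n$ large this gives
\[
	b(\eps L,\ell)\le b_0\big(1+CK\eps^{-2}(K/n)^{1/d}\big)\le(1+C\eps)\frac\mu t .
\]
In particular $t\ell^2b(\eps L,\ell)\le\eps^2$, and Lemma~\ref{lem:trial} yields
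\[
	F(t)\le(1+C\eps)\mu t+C\eps^{-4}tL^{-2}\le(1+C\eps)F_K(t).
\]
It remains to choose $\eps$ with $C\eps\le\eta$.
\end{proof}

\appendix
\section{Appendix}
\subsection{The Screened Scattering Problem}
\begin{proof}[Proof of Lemma~\ref{lem:scattering}]
A smooth compactly supported function equal to $1$ on $B_R$ has finite energy. A minimizing sequence is bounded in $H^1$, so a subsequence converges weakly and a.e. By weak lower semicontinuity and Fatou's lemma the limit is a minimizer. It is unique by strict convexity, and hence even. Truncation to $[0,1]$ does not increase the energy, so $0\le\omega\le1$.

Let $W$ be bounded. The Euler-Lagrange equation is $(-\Delta+\ell^{-2})\omega=U$. Testing it with $\omega$ gives $b=\int U\omega+\int U(1-\omega)=\int U$. Moreover $\omega=G_\ell*U$, where $G_\ell(x)=\ell^{2-d}G_1(x/\ell)$ is the Green function of $-\Delta+\ell^{-2}$. We have $\int G_1=1$, $\nabla G_1\in L^1$ and $G_1\in L^{1+1/d}$. Since $\omega^2\le\omega^{1+1/d}$, Young's inequality gives \eqref{eq:omega}.

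For general $W$, let $b^{(j)}\le b$ and $\omega_j$ be the energies and minimizers for $W_j=\min\{W,j\}$. A subsequence of $(\omega_j)$ converges weakly in $H^1$ and a.e.\ to some $\tilde\omega$. For each fixed $i$, the energy of $\tilde\omega$ with the potential $W_i$ is at most $\lim_jb^{(j)}$. By monotone convergence the same holds with $W$. Hence $b^{(j)}\uparrow b$ and $\tilde\omega=\omega$, and \eqref{eq:omega} passes to the limit by lower semicontinuity.

The same argument proves the convergence of $e_2$. If the limit is infinite there is nothing to show. Otherwise the compact embedding $H^1(Q^2)\subset L^2(Q^2)$ preserves the normalization.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BFV}
J. Bellazzini, R. L. Frank, N. Visciglia, \textit{Maximizers for Gagliardo-Nirenberg inequalities and related non-local problems}, Math. Ann. 360 (2014) 653-673.

\bibitem{Dyson}
F. J. Dyson, \textit{Ground-State Energy of a Hard-Sphere Gas}, Phys. Rev. 106 (1957) 20-26.

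\bibitem{DL}
F. J. Dyson, A. Lenard, \textit{Stability of Matter. I}, J. Math. Phys. 8 (1967) 423-434.

\bibitem{HO}
M. Hoffmann-Ostenhof, T. Hoffmann-Ostenhof, \textit{``Schr\"odinger inequalities'' and asymptotic behavior of the electron density of atoms and molecules}, Phys. Rev. A 16 (1977) 1782-1785.

\bibitem{Jastrow}
R. Jastrow, \textit{Many-Body Problem with Strong Forces}, Phys. Rev. 98 (1955) 1479-1484.

\bibitem{KN}
K. K\"ogler, P. T. Nam, \textit{The Lieb-Thirring inequality for interacting systems in strong-coupling limit}, Arch. Ration. Mech. Anal. 240 (2021) 1169-1202.

\bibitem{LLN}
S. Larson, D. Lundholm, P. T. Nam, \textit{Lieb-Thirring inequalities for wave functions vanishing on the diagonal set}, Ann. H. Lebesgue 4 (2021) 251-282.

\bibitem{Lewin}
M. Lewin, \textit{Geometric methods for nonlinear many-body quantum systems}, J. Funct. Anal. 260 (2011) 3535-3595.

\bibitem{LL}
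E. H. Lieb, M. Loss, \textit{Analysis}, 2nd edn., AMS, Providence (2001).

\bibitem{LSSY}
E. H. Lieb, R. Seiringer, J. P. Solovej, J. Yngvason, \textit{The Mathematics of the Bose Gas and its Condensation}, Birkh\"auser (2005).

\bibitem{LSY}
E. H. Lieb, R. Seiringer, J. Yngvason, \textit{Bosons in a trap: A rigorous derivation of the Gross-Pitaevskii energy functional}, Phys. Rev. A 61 (2000) 043602.

\bibitem{LT}
E. H. Lieb, W. Thirring, \textit{Bound for the Kinetic Energy of Fermions which Proves the Stability of Matter}, Phys. Rev. Lett. 35 (1975) 687-689.

\bibitem{LY98}
E. H. Lieb, J. Yngvason, \textit{Ground State Energy of the Low Density Bose Gas}, Phys. Rev. Lett. 80 (1998) 2504-2507.

\bibitem{Lions}
P.-L. Lions, \textit{Solutions of Hartree-Fock equations for Coulomb systems}, Commun. Math. Phys. 109 (1987) 33-97.

\bibitem{LNP}
D. Lundholm, P. T. Nam, F. Portmann, \textit{Fractional Hardy-Lieb-Thirring and related inequalities for interacting systems}, Arch. Ration. Mech. Anal. 219 (2016) 1343-1382.

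\bibitem{LPS}
D. Lundholm, F. Portmann, J. P. Solovej, \textit{Lieb-Thirring Bounds for Interacting Bose Gases}, Commun. Math. Phys. 335 (2015) 1019-1056.

\bibitem{LS}
D. Lundholm, J. P. Solovej, \textit{Hardy and Lieb-Thirring inequalities for anyons}, Commun. Math. Phys. 322 (2013) 883-908.

\bibitem{Mazya}
V. Maz'ya, \textit{Sobolev Spaces}, 2nd edn., Springer (2011).

\bibitem{NRT}
P. T. Nam, J. Ricaud, A. Triay, \textit{Ground state energy of the low density Bose gas with three-body interactions}, J. Math. Phys. 63 (2022) 071903.

\bibitem{RS}
L. Read, M. R. Schulz, \textit{The sharp one-dimensional Lieb-Thirring inequality for the sum of eigenvalues}, {\tt arXiv:2609.10478}.

\bibitem{RT}
L. Reichmann, A. Triay, \textit{On the spherical symmetry and finite-range assumptions of the interaction potential in the low energy study of dilute Bose gases}, {\tt arXiv:2607.00859}.

\end{thebibliography}
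\end{document}
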